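\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\setlist[enumerate]{label=(\roman*)}

\begin{document}
\title{The growth rate of infinite admissible sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set of positive integers is admissible if subsets of different sizes never have the same sum. We prove that there is an infinite admissible set $\{a_1<a_2<\cdots\}$ with $a_n=O(n^c)$ if and only if $c\ge 2+2\sqrt2$, and one with $a_{n+1}-a_n\le n^c$ for all $n$ if and only if $c\ge(5+\sqrt{17})/2$. This settles a problem of Deshouillers and Erd\H{o}s.
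\end{abstract}

\section{Introduction}

A set $A$ of positive integers is \emph{admissible} if any two finite subsets of $A$ with the same sum have the same number of elements. The notion goes back to a 1962 paper of Erd\H{o}s~\cite{Er62}, and the extremal problem for finite sets is well understood. Straus~\cite{St} showed that an admissible subset of $[N]=\{1,\dots,N\}$ has $O(\sqrt N)$ elements and that an interval of about $2\sqrt N$ integers ending at $N$ is admissible. Deshouillers and Freiman~\cite{DF1,DF2} later proved that, for large $N$, no admissible subset of $[N]$ is larger than the longest such interval.

Much less has been known about infinite admissible sets $A=\{a_1<a_2<\cdots\}$. Straus' bound gives $a_n=\Omega(n^2)$. In 1991, Erd\H{o}s, Nicolas and S\'ark\"ozy~\cite{ENS} conjectured that $a_n/n^2$ must be unbounded and constructed an example with $a_n=O(n^{5+2\sqrt6})$, where $5+2\sqrt6\approx9.899$. Their conjecture was proved very recently by Wang and Yang~\cite{WY}, who showed that in fact $a_n/n^2\to\infty$. This still leaves open the possibility that $a_n=n^{2+o(1)}$. A problem of Deshouillers and Erd\H{o}s (see~\cite{Er98} and~\cite[Problem 875]{Bl}) asks about the growth rate of such sequences and the size of their gaps and, in particular, for which $c$ one can have $a_{n+1}-a_n\le n^c$.\footnote{We recall that a construction with $c=3+2\sqrt2\approx 5.828$ was announced in the online discussion of this problem at~\cite{Bl}. We have not checked that construction and make no use of it.} We determine the optimal exponent for both the terms and the gaps.

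\begin{thm}\label{thm:main}
Let $c$ be a positive real number.
\begin{enumerate}
\item There is an infinite admissible set with $a_n=O(n^c)$ if and only if
\[c\ge 2+2\sqrt2\approx4.828.\]
\item There is an infinite admissible set with $a_{n+1}-a_n\le n^c$ for all $n\ge1$ if and only if
\[c\ge(5+\sqrt{17})/2\approx4.562.\]
\end{enumerate}
\end{thm}

Part (i) says that the largest $\gamma$ for which an admissible set can satisfy $|A\cap[N]|=\Omega(N^\gamma)$ for all large $N$ is $(\sqrt2-1)/2$. The two parts are the endpoints of a trade-off between the terms and the gaps, which can also be described exactly. Since $a_n=O(n^\alpha)$ forces the gaps to be $O(n^\alpha)$, while gaps of size $O(n^\beta)$ force $a_n=O(n^{\beta+1})$, the following result covers all cases of interest.

\begin{thm}\label{thm:general}
Let $0<\beta\le\alpha\le\beta+1$. There is an infinite admissible set with $a_n=O(n^\alpha)$ and $a_{n+1}-a_n=O(n^\beta)$ if and only if
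\begin{equation}\label{eq:cond}
\beta\ge2+\sqrt{8\beta/\alpha}.
\end{equation}
Moreover, if \eqref{eq:cond} holds, then the set may be chosen so that $a_{n+1}-a_n\le n^\beta$ for all $n\ge1$.
\end{thm}

Theorem~\ref{thm:main}(i) is the case $\alpha=\beta=c$. For (ii), take $\beta=c$ and $\alpha=c+1$. Then \eqref{eq:cond} says that $c>2$ and that $(c+1)(c-2)^2-8c=(c+2)(c^2-5c+2)$ is non-negative.

The strategy comes from the work of Conlon, Fox and Pham~\cite{CFP} on the upper logarithmic density of monochromatic subset sums. They show that the elements at a single scale generate subset sums which fill a whole interval of logarithmic scales. This turns their problem into one about the upper density of a union of intervals, for which they prove that a geometrically growing configuration is optimal. We apply the same plan to sums with a fixed number of terms.

Here is an informal account of how this leads to \eqref{eq:cond}. Suppose that the terms $a_n$ with $n_k<n\le n_{k+1}$ mostly form an arithmetic progression, whose common difference $q_k\approx n_k^\beta$ is as large as the bound on the gaps allows. Sums of a fixed number of these terms vary over about $n_{k+1}^2$ multiples of $q_k$, so they occupy the scales from $\beta\log n_k$ to $\beta\log n_k+2\log n_{k+1}$. If $n_{k+1}=n_k^\rho$, these intervals of scales have upper density $2\rho^2/((\rho-1)(\beta+2\rho))$. On the other hand, a range of $N$ integers has to accommodate sums with about $N^{1/(\alpha+1)}$ different numbers of terms, so the density can be at most $\alpha/(\alpha+1)$. This rearranges to
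\begin{equation}\label{eq:quad}
2\rho^2-\alpha(\beta-2)\rho+\alpha\beta\le0,
\end{equation}
which has a positive solution exactly when \eqref{eq:cond} holds.

We first turn this calculation into a construction. The rest of the paper shows that no admissible set, however it is arranged, can do better.

\section{Proof of the upper bound}\label{sec:upper}

Suppose that $0<\beta\le\alpha\le\beta+1$ and that \eqref{eq:cond} holds. Then $\beta>2$, so $8\beta/\alpha>4$ and in fact $\beta>4$. Let
\[\rho=\sqrt{\alpha\beta/2},\qquad \mu=\frac{\beta+2\rho}{\alpha+1}.\]
We have $\rho>2$. Since $\beta\ge\alpha-1$ and $\beta<(\alpha-1)\rho$, we also have $1<\mu<\rho$ and, hence, $(\alpha-1)\mu=\beta+2(\rho-\mu)>\beta$. By \eqref{eq:cond}, our choice of $\rho$ satisfies \eqref{eq:quad}, which may be rewritten as
\begin{equation}\label{eq:budget}
\mu+\frac{2\rho}{\rho-1}\le\beta.
\end{equation}

Let $K$ be sufficiently large in terms of $\alpha$ and $\beta$. Put $n_0=m_0=0$ and, for $k\ge1$,
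\[n_k=\lceil\exp(K\rho^k-k)\rceil,\qquad m_k=\big\lfloor(n_k^\beta n_{k+1}^2)^{1/(\alpha+1)}\big\rfloor.\]
The term $-k$ provides the room needed to handle the case of equality in \eqref{eq:budget}. As $K\to\infty$, we have $n_{k+1}=n_k^{\rho+o(1)}$ and $m_k=n_k^{\mu+o(1)}$, uniformly in $k\ge1$. We may therefore assume that, for all $k\ge1$,
\[2n_k\le m_k<n_{k+1},\qquad n_k^2\le n_{k+1},\qquad n_k^\beta\le m_k^{\alpha-1}.\]
Let $q_0=1$ and, for $k\ge1$, let $q_k$ be a prime in $[n_k^\beta/(6\alpha),\,n_k^\beta/(3\alpha)]$, to be specified later. Whatever the choice, $n_kq_{k-1}\le n_k^{1+\beta/2}<q_k$.

For $k\ge1$ and $n_k<n\le m_k$, let
\[y(n)=\left\lceil\frac{n^\alpha-n_k^\alpha}{n_k^\beta}\right\rceil,\]
so that $1\le y(n)\le n^\alpha/n_k^\beta$, and let $j(n)$ be the number of $n'$ with $n_k<n'<n$ and $y(n')=y(n)$. If $j=j(n)$, then $y(n-j)=y(n)$, so $jn^{\alpha-1}\le n^\alpha-(n-j)^\alpha<n_k^\beta$. As $\beta\le\alpha$ and $\alpha>4$, it follows that
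\begin{equation}\label{eq:j}
j(n)\le n_k\qquad\text{and}\qquad\sum_{n_k<n\le m_k}j(n)\le n_k^\beta\sum_{n>n_k}n^{1-\alpha}\le n_k^2.
\end{equation}
Set $h_0=0$ and $u_0=3n_1^2+1$ and, for $k\ge1$, set $h_k=y(m_k)$ and $u_k=u_{k-1}+h_kq_k$. Our sequence is
\[
a_n=\begin{cases}
u_{k-1}+y(n)q_k+j(n)q_{k-1}&\text{if }n_k<n\le m_k\text{ for some }k\ge1,\\
u_k+(n-m_k)q_k&\text{if }m_k<n\le n_{k+1}\text{ for some }k\ge0.
\end{cases}
\]
In words, the $k$th stage first climbs at the fastest permitted rate and then continues as an arithmetic progression with common difference $q_k$.

We begin by checking the size conditions. For $n<n_1$, we have $a_{n+1}-a_n=1$. For $k\ge1$ and $n_k\le n\le n_{k+1}$, the term $a_n$ has the form $u_{k-1}+yq_k+jq_{k-1}$ with $0\le j\le n_k$, where $y=0$ if $n=n_k$. On passing from $n$ to $n+1$ within this range, either $y$ is unchanged and $j$ increases by one, or $j$ becomes zero and $y$ increases by at least $1$ and at most $1+\alpha(n+1)^{\alpha-1}/n_k^\beta$. Since $n_kq_{k-1}<q_k$, in both cases
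\[0<a_{n+1}-a_n\le\frac{n_k^\beta+\alpha(n+1)^\beta}{3\alpha}\le n^\beta.\]
Moreover, $u_k\le u_0+\sum_{i\le k}m_i^\alpha\le u_0+2m_k^\alpha$. Thus, for $k\ge1$, we have $a_n\le u_{k-1}+2n^\alpha$ when $n_k<n\le m_k$ and $a_n\le u_k+nm_k^{\alpha-1}$ when $m_k<n\le n_{k+1}$. Hence, $a_n=O(n^\alpha)$.

To make the set admissible, we choose the primes with reference to the generalized arithmetic progressions
\[P_k=\left\{\sum_{i=0}^kz_iq_i\,:\,z_i\in\mathbb Z,\ |z_i|\le3n_{i+1}^2\right\}.\]

\begin{claim}\label{clm:primes}
The primes $q_1,q_2,\dots$ may be chosen so that, for every $k\ge0$, the set $P_k$ contains no non-zero multiple of $u_k$.
\end{claim}

\begin{proof}
The statement holds for $k=0$ by the choice of $u_0$. Suppose that $k\ge1$ and that it holds for $k-1$. All implied constants in this proof depend only on $\alpha$ and $\beta$. The integers
\begin{equation}\label{eq:avoid}
fu_{k-1}-p\qquad\text{with }1\le f\le13m_k\text{ and }p\in P_{k-1}
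\end{equation}
are non-zero and have absolute value at most $n_k^{O(1)}$, so each has $O(1)$ prime factors in the range allowed for $q_k$. Together, they rule out $O(m_k7^k\prod_{i=1}^kn_i^2)$ of the $\Omega(n_k^\beta/\log n_k)$ primes in that range. The logarithm of the ratio of these two quantities is at most
\[K\rho^k\left(\mu+\frac{2\rho}{\rho-1}-\beta\right)-\frac{2K\rho}{\rho-1}-k^2+\log K+O(k).\]
By \eqref{eq:budget}, this is at most $-2K+\log K-k^2+O(k)$, which is negative for all $k\ge1$ once $K$ is large. We may therefore pick $q_k$ dividing none of the integers in \eqref{eq:avoid}.

As $P_k$ is symmetric, it is enough to rule out $fu_k\in P_k$ with $f\ge1$. We have $\max P_k\le6n_{k+1}^2q_k$ and $u_k\ge h_kq_k\ge m_k^\alpha q_k/(2n_k^\beta)$, so such an $f$ would satisfy
\[f\le12n_k^\beta n_{k+1}^2/m_k^\alpha\le13m_k.\]
But $u_k\equiv u_{k-1}\pmod{q_k}$, so we would also have $fu_{k-1}\equiv p\pmod{q_k}$ for some $p\in P_{k-1}$, contrary to the choice of $q_k$.
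\end{proof}

By the definition of the sequence, if $n\le n_{k+1}$, then $a_n=u_k+\sum_{i=0}^kz_i(n)q_i$, where
\[
z_i(n)=\begin{cases}
-h_i&\text{if }n\le n_i,\\
y(n)-h_i&\text{if }n_i<n\le m_i,\\
n-m_i&\text{if }m_i<n\le n_{i+1},\\
j(n)&\text{if }n_{i+1}<n\le m_{i+1},\\
0&\text{if }n>m_{i+1}.
\end{cases}
\]
For $i\ge1$, we have $m_ih_i\le m_i^{\alpha+1}/n_i^\beta\le n_{i+1}^2$. Together with \eqref{eq:j}, this gives $\sum_n|z_i(n)|\le3n_{i+1}^2$ for all $i\ge0$. Suppose now that $\sum_n\epsilon_na_n=0$, where $\epsilon_n\in\{-1,0,1\}$ and $\epsilon_n=0$ for $n>n_{k+1}$. Then
\[\Big(\sum_n\epsilon_n\Big)u_k=-\sum_{i=0}^k\Big(\sum_n\epsilon_nz_i(n)\Big)q_i\in P_k,\]
so $\sum_n\epsilon_n=0$ by Claim~\ref{clm:primes}. The set is therefore admissible, which proves the existence statements in Theorem~\ref{thm:general}.

\section{Intervals of scales}\label{sec:scales}

Given a set of integers $B$ and integers $0\le s<t$, we say that $B$ \emph{spans} the real interval $[s,t]$ if $B$ contains $2^{t-s}$ disjoint pairs, each with difference in $[2^s,2^{s+1})$. The reason for this definition is that we may start with the smaller element of every pair and exchange these elements for their partners one at a time. The sum then moves in steps of order $2^s$ across a range of order $2^t$, while the number of terms stays the same. Pairing elements in order to work with their differences is a classical device in the study of subset sums (see, for example, Folkman~\cite{Fo}).

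The key lemma below shows that every finite set spans a large collection of scales. It plays the role that Lemma 2 of~\cite{CFP} plays in that paper, though its proof is elementary. We write $|I|$ for the length of an interval $I$ and, more generally, for the measure of a union of intervals.

\begin{lem}\label{lem:key}
Let $x$, $D$ and $w$ be positive integers with $2^w\le2^x/(4D)$ and let $B$ be a set of $2^x$ integers with diameter less than $2^D$. Then $B$ spans an interval of length $w$. Moreover, suppose that $I_1,\dots,I_k$ are disjoint closed intervals with integer endpoints and that every interval of length $w$ spanned by $B$ lies in one of them. Then there is a non-empty set $J\subseteq[k]$ with
\[\sum_{j\in J}|I_j|\ge(|J|+1)(w-1).\]
\end{lem}

\begin{proof}
For each integer $0\le s<D$ such that $B$ does not span $[s,s+w]$, take a maximal family of disjoint pairs in $B$ with difference in $[2^s,2^{s+1})$. Each of these families has fewer than $2^w$ pairs, so deleting all of their elements leaves a set $B'$ with
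\[|B'|\ge2^x-2D\cdot2^w\ge2^{x-1}\ge2.\]
By maximality, if two elements of $B'$ have difference in $[2^s,2^{s+1})$, then $B$ spans $[s,s+w]$. This already gives the first assertion.

Write $I_j=[\sigma_j,\tau_j]$ and let $J$ be the set of $j$ with $|I_j|\ge w$, which is non-empty by the first assertion. If $[s,s+w]\subseteq I_j$, then $\sigma_j\le s\le\tau_j-w$. Every positive difference of elements of $B'$ therefore lies in
\[\bigcup_{j\in J}\,[2^{\sigma_j},2^{\tau_j-w+1}).\]
We show by induction on $|J|$ that any set with this property has at most $\prod_{j\in J}2^{|I_j|-w+1}$ elements. This is clear when $J$ is empty. Otherwise, let $I_j$ be the rightmost interval with $j\in J$. The set lies in a half-open interval of length $2^{\tau_j-w+1}$, which we cut into $2^{|I_j|-w+1}$ half-open pieces of length $2^{\sigma_j}$. Within a piece all differences are less than $2^{\sigma_j}$, so the induction hypothesis applies to each piece with $J\setminus\{j\}$ in place of $J$.

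Applying this bound to $B'$ gives $x-1\le\sum_{j\in J}(|I_j|-w+1)$. Since $x\ge w$, the lemma follows.
\end{proof}

Our second lemma says that the contributions of non-overlapping intervals of scales multiply.

\begin{lem}\label{lem:product}
Suppose that $B$ spans $[s_1,t_1],\dots,[s_M,t_M]$, where $t_i\le s_{i+1}$ for all $i<M$. Then there is an integer $p\ge0$ and an interval of length $2^{t_M-1}$ containing at least
\[(4M)^{-M}\prod_{i=1}^M2^{t_i-s_i}\]
integers which are sums of exactly $p$ distinct elements of $B$.
\end{lem}

\begin{proof}
Let $p_i=\lfloor2^{t_i-s_i}/(4M)\rfloor$. For each $i$, we select $p_i$ pairs with difference in $[2^{s_i},2^{s_i+1})$, in such a way that all of the selected pairs are disjoint. This can be done greedily, in increasing order of $p_i$. Indeed, when we come to $i$, at most $2(M-1)p_i$ elements have been used and there are at least $4Mp_i$ disjoint pairs to choose from.

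List the differences of the pairs selected for $i$ in any order and let $X_i$ be the set of their $p_i+1$ partial sums, including $0$. Distinct elements of $X_i$ are at least $2^{s_i}$ apart and $\max X_i\le2^{t_i}/(2M)$. It follows that $X_1+\dots+X_{i-1}\subseteq[0,2^{s_i-1}]$ for each $i\ge2$, so the sumset $X=X_1+\dots+X_M$ has exactly $\prod_i(p_i+1)$ elements. Similarly, $X\subseteq[0,2^{t_M-1}]$. If $S$ is the sum of the smaller elements of all the selected pairs, then each element of $S+X$ is obtained by adding one element from every pair. We may therefore take $p=\sum_ip_i$.
\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

Let $A=\{a_1<a_2<\cdots\}$ be admissible, with $a_n=O(n^\alpha)$ and $a_{n+1}-a_n=O(n^\beta)$. We use the terms of even index to form pairs and reserve those of odd index for changing the number of summands. Let $B=\{a_2,a_4,a_6,\dots\}$ and let $B_x$ consist of the first $2^x$ elements of $B$. Define $U\subseteq[0,\infty)$ to be the union of all intervals $[s,t]$ which are spanned by $B$ and satisfy $t-s\ge\sqrt t$.

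The set $U$ is unbounded. To see this, apply Lemma~\ref{lem:key} to $B_x$ with $D=O(x)$ and $w=x-\lceil\log_2(4D)\rceil$. It gives a spanned interval $[s,s+w]$, necessarily with $s<D$, and for large $x$ this interval is part of $U$. In the other direction, admissibility limits the density of $U$.

\begin{lem}\label{lem:density}
As $L\to\infty$ through the integers, $|U\cap[0,L]|\le\left(\frac{\alpha}{\alpha+1}+o(1)\right)L$.
\end{lem}

\begin{proof}
Among the intervals defining $U$, choose a minimal family $[s_1,t_1],\dots,[s_M,t_M]$ covering all but finitely many points of $U\cap[0,L]$. A finite family of this kind exists because all endpoints are integers. By minimality, no point lies in three of the intervals and we may order them so that $s_1<\dots<s_M<L$, $t_1<\dots<t_M$ and $t_i<L$ for $i<M$. Since $t_i-s_i\ge\sqrt{t_i}\ge\sqrt i$, we get $\sum_{i<M}\sqrt i\le2L$. Hence, $M=O(L^{2/3})$ and $(4M)^M=2^{o(L)}$.

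Put $s_{M+1}=L$ and replace each $t_i$ by $\min(t_i,s_{i+1})$. The shortened intervals are still spanned by $B$ and their lengths add up to $|U\cap[0,L]|$. By Lemma~\ref{lem:product}, there is an integer $p$ and a set $Y$ of at least $2^{|U\cap[0,L]|-o(L)}$ integers, contained in an interval of length $2^{L-1}$, each of which is a sum of $p$ distinct elements of $B$.

Let $R$ be the largest integer with $a_1+a_3+\dots+a_{2R-1}\le2^{L-1}$. As $a_n=O(n^\alpha)$, we have $R=\Omega(2^{L/(\alpha+1)})$. For $1\le r\le R$, every element of the translate
\[Y+(a_1+a_3+\dots+a_{2r-1})\]
is a sum of $p+r$ distinct elements of $A$. Since $A$ is admissible, these $R$ translates are pairwise disjoint. They all lie in one interval of length $2^L$, so $R|Y|\le2^L+1$. Taking logarithms completes the proof.
\end{proof}

\begin{remark}
This is the only point in the proof of the lower bound where admissibility is used, and it would be enough for each integer to lie in a bounded number of the translates. Thus, \eqref{eq:cond} remains necessary if we only assume that, for some fixed $h$, the subsets of $A$ with any given sum have at most $h$ different sizes.
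\end{remark}

By Lemma~\ref{lem:density}, $U$ contains no half-line. Its connected components therefore form an infinite sequence of intervals $I_k=[\sigma_k,\tau_k]$ with integer endpoints $0\le\sigma_1<\tau_1<\sigma_2<\tau_2<\cdots$. We next show that a component can only start late if some of the earlier components are long.

\begin{lem}\label{lem:long}
For every large $k$, there is a non-empty set $J\subseteq[k]$ such that
\[\sum_{j\in J}|I_j|\ge(1-o(1))\,(|J|+1)\,\frac{\sigma_{k+1}}{\beta},\]
where the $o(1)$ term tends to zero as $k\to\infty$.
\end{lem}

\begin{proof}
Let $D=\sigma_{k+1}$ and $s=D-\lceil\sqrt D\rceil$. There is a constant $C$ such that, for all $x$, consecutive elements of $B_x$ differ by at most $C2^{\beta x}$. Let $x$ be the largest integer with $C2^{\beta x}\le2^{s-2}$, so that $x=(1-o(1))D/\beta$.

We claim that $B_x$ has diameter less than $2^D$. If not, cut $[a_2,a_2+2^D)$ into half-open cells of length $2^{s-1}$. Consecutive elements of $B_x$ differ by at most $2^{s-2}$, so every cell contains at least two elements of $B_x$. Arrange the cells into $2^{D-s-1}$ groups of four consecutive cells and, in each group, match two elements of the first cell with two elements of the fourth. This produces $2^{D-s}$ disjoint pairs with difference in $(2^s,2^{s+1})$. Hence, $B$ spans $[s,D]$ and so $[s,D]\subseteq U$. This is impossible, since $D$ is the left endpoint of a component of $U$.

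Now let $w=x-\lceil\log_2(4D)\rceil=(1-o(1))D/\beta$. If $B_x$ spans $[s',s'+w]$, then $s'<D$ by the claim. For large $k$, we then have $w\ge\sqrt{s'+w}$, so $[s',s'+w]$ is contained in $U$ and, hence, in one of $I_1,\dots,I_k$. The result now follows from Lemma~\ref{lem:key}.
\end{proof}

What remains is a statement purely about sequences of intervals, to the effect that nothing is gained by departing from geometric growth. The corresponding step in~\cite{CFP} uses Brouwer's theorem to locate a stationary configuration. Our recursion is monotone, so we can locate one by taking an upper limit.

\begin{lem}\label{lem:extremal}
Let $0<\alpha\le6$ and $0<\beta\le5$. Let $0\le\sigma_1<\tau_1<\sigma_2<\tau_2<\cdots$ be integers and write $I_k=[\sigma_k,\tau_k]$ and $G_k=|I_1|+\dots+|I_k|$. Suppose that, for all large $k$,
\begin{enumerate}
\item $G_k\le\frac{\alpha}{\alpha+1}\tau_k$ and
\item there is a non-empty set $J_k\subseteq[k]$ with $\sum_{j\in J_k}|I_j|\ge(|J_k|+1)\sigma_{k+1}/\beta$.
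\end{enumerate}
Then $\beta\ge2+\sqrt{8\beta/\alpha}$.
\end{lem}

\begin{proof}
By (i), for large $k$,
\[\sigma_{k+1}=\tau_{k+1}-(G_{k+1}-G_k)\ge G_k+G_{k+1}/\alpha.\]
Substituting this into (ii) gives
\begin{equation}\label{eq:rec}
\frac1{G_k}\sum_{j\in J_k}|I_j|\ge\frac{|J_k|+1}{\beta}\left(1+\frac1\alpha\cdot\frac{G_{k+1}}{G_k}\right).
\end{equation}
The left-hand side is at most $1$. Therefore, $|J_k|\le3$ for all large $k$ and $\rho=\limsup_{k\to\infty}G_{k+1}/G_k$ is finite. Note also that $\rho\ge1$ and $G_k\to\infty$.

Fix $\lambda>\rho$ and put $G_0=0$. There is a constant $C\ge0$ such that $G_{j-1}\ge G_j/\lambda-C$ for all $j\ge1$. We claim that, for all $k\ge0$ and all $J\subseteq[k]$ with $|J|=d$,
\begin{equation}\label{eq:remove}
G_k-\sum_{j\in J}|I_j|\ge\lambda^{-d}G_k-dC.
\end{equation}
This is trivial for $d=0$. For $d\ge1$, let $i=\max J$. By induction on $d$, the left-hand side is
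\begin{align*}
(G_k-G_i)+\Big(G_{i-1}-\sum_{j\in J\setminus\{i\}}|I_j|\Big)
&\ge(G_k-G_i)+\lambda^{1-d}G_{i-1}-(d-1)C\\
&\ge(G_k-G_i)+\lambda^{-d}G_i-dC,
\end{align*}
which is at least $\lambda^{-d}G_k-dC$, proving \eqref{eq:remove}.

Pass to a subsequence of $k$ along which $G_{k+1}/G_k\to\rho$ and $|J_k|$ has a constant value $d\in\{1,2,3\}$. Combining \eqref{eq:rec} with \eqref{eq:remove}, letting $k\to\infty$ along this subsequence and then letting $\lambda\to\rho$, we arrive at the stationary inequality
\begin{equation}\label{eq:stat}
1-\rho^{-d}\ge\frac{d+1}{\beta}\left(1+\frac\rho\alpha\right).
\end{equation}

Recall that $\alpha\le6$ and $\beta\le5$. If $d=3$, then \eqref{eq:stat} gives $\rho^{-3}+2\rho/15\le1/5$. This is false, because $\rho^{-3}>1/5$ for $\rho\le3/2$ and $2\rho/15>1/5$ for $\rho>3/2$. If $d=2$, it gives $\rho^{-2}+\rho/10\le2/5$. This is also false, because the AM--GM inequality yields
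\[\rho^{-2}+\frac\rho{20}+\frac\rho{20}\ge\frac{3}{400^{1/3}}>\frac25.\]
Hence, $d=1$ and \eqref{eq:stat} is exactly \eqref{eq:quad}. One more application of AM--GM gives
\[\beta-2\ge\frac\beta\rho+\frac{2\rho}\alpha\ge\sqrt{8\beta/\alpha}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
In view of Section~\ref{sec:upper}, we only need to show that \eqref{eq:cond} is necessary. Suppose that $A$ is as above, with $0<\beta\le\alpha\le\beta+1$, and that \eqref{eq:cond} fails. Then $\beta<2+\sqrt8<5$ and $\alpha<6$, so by continuity there are $\alpha'\in(\alpha,6)$ and $\beta'\in(\beta,5)$ with $\beta'<2+\sqrt{8\beta'/\alpha'}$. By Lemma~\ref{lem:density}, applied with $L=\tau_k$, and Lemma~\ref{lem:long}, the components of $U$ satisfy both hypotheses of Lemma~\ref{lem:extremal} with $\alpha'$ and $\beta'$ in place of $\alpha$ and $\beta$. The conclusion of that lemma contradicts the choice of $\alpha'$ and $\beta'$.
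\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} identifies the optimal exponents, and it is natural to ask next about the lower-order terms. At the critical exponents, the quadratic in \eqref{eq:quad} has a double root, which is $\rho=2+\sqrt2$ when $\alpha=\beta=2+2\sqrt2$. The ratios $G_{k+1}/G_k$ may then approach this root from above at a rate of order $1/k$, leaving a slack of order $1/k^2$ in \eqref{eq:rec}. Since the $k$th stage concerns indices $n$ with $\log\log n$ of order $k$, this heuristic suggests the following refinement.

\begin{conj}
There is a constant $\kappa_0>0$ such that an infinite admissible set with
\[a_n\le n^{2+2\sqrt2-\kappa/(\log\log n)^2}\]
for all large $n$ exists if $\kappa<\kappa_0$ and does not exist if $\kappa>\kappa_0$.
\end{conj}

We expect a correction of the same shape in the problem for gaps.

\begin{thebibliography}{99}

\bibitem{Bl} T. F. Bloom, Erd\H{o}s problems, \url{https://www.erdosproblems.com}.

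\bibitem{CFP} D. Conlon, J. Fox and H. T. Pham, The upper logarithmic density of monochromatic subset sums, \emph{Mathematika} \textbf{68} (2022), 1292--1301.

\bibitem{DF1} J.-M. Deshouillers and G. A. Freiman, On an additive problem of Erd\H{o}s and Straus, 1, \emph{Israel J. Math.} \textbf{92} (1995), 33--43.

\bibitem{DF2} J.-M. Deshouillers and G. A. Freiman, On an additive problem of Erd\H{o}s and Straus, 2, \emph{Ast\'erisque} \textbf{258} (1999), 141--148.

\bibitem{Er62} P. Erd\H{o}s, Some remarks on number theory, III (in Hungarian), \emph{Mat. Lapok} \textbf{13} (1962), 28--38.

\bibitem{Er98} P. Erd\H{o}s, Some of my new and almost new problems and results in combinatorial number theory, in \emph{Number theory (Eger, 1996)}, 169--180, de Gruyter, Berlin, 1998.

\bibitem{ENS} P. Erd\H{o}s, J.-L. Nicolas and A. S\'ark\"ozy, Sommes de sous-ensembles, \emph{S\'em. Th\'eor. Nombres Bordeaux (2)} \textbf{3} (1991), 55--72.

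\bibitem{Fo} J. Folkman, On the representation of integers as sums of distinct terms from a fixed sequence, \emph{Canad. J. Math.} \textbf{18} (1966), 643--655.

\bibitem{St} E. G. Straus, On a problem in combinatorial number theory, \emph{J. Math. Sci.} \textbf{1} (1966), 77--80.

\bibitem{WY} G. Wang and W. Yang, Sharp enumeration and growth of admissible sets of integers, preprint, arXiv:2610.34372, 2026.

\end{thebibliography}

\end{document}
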